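\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Jaynes-Cummings model: Lifetime and two-step decay of the
strong-coupling revivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time dynamics of the Jaynes-Cummings model with
counter-rotating terms is determined rigorously in the limit of large
coupling $g$, for any fixed initial state and atomic frequency. The
revivals of the population inversion, which reappear in this regime,
last for a time proportional to $g^{3/4}$ and die out with an explicit
Bessel envelope. The revivals of the survival probability decay in two
steps. For an atom prepared in its ground state they fall to exactly
$1/4$, whatever the state of the field, and stay there until a time
proportional to $g^{3/2}$. The proof rests on a strong-coupling
expansion that converges uniformly over the whole spectrum.
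\end{abstract}

\maketitle

A two-level atom coupled to one cavity mode is the basic system of
quantum optics. With the rotating-wave approximation (RWA) it becomes
the solvable Jaynes-Cummings (JC) model~\cite{jc}, in which the
discreteness of the field shows up as the vacuum Rabi splitting and as
collapses and revivals of the population inversion~\cite{eberly}.

Both effects change when the coupling $g$ is comparable to the cavity
frequency $\omega$, so that the counter-rotating terms must be kept.
Zhang, Chen and Zhu~\cite{zcz} found numerically that the revivals are
lost at intermediate coupling and return at strong coupling, where the
Rabi splitting vanishes. They described the returning revivals by a
strictly periodic formula. Casanova \emph{et al.}~\cite{casanova} had
seen in the survival probability that such revivals deteriorate. They
traced this to the first-order level shifts of the adiabatic
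approximation~\cite{irish}, and described the state heuristically as an
unperturbed core with a delayed tail. Dephasing by these shifts was
also studied for a slow atom~\cite{irish,agarwal}, and the dynamics has
been computed from the exact spectrum~\cite{braak,wolf}.

Couplings $g>\omega$ have since been reached in circuits and with cold
atoms~\cite{exp}. On the rigorous side, the displaced Hamiltonian is
known to tend to a free oscillator in the norm resolvent sense as
$g\to\infty$~\cite{hms}, and the asymptotics of the $n$th level is
known for $n\to\infty$ at fixed $g$~\cite{bz}. Neither limit covers the
levels $n\approx(g/\omega)^2$ that a bare initial state populates. To
our knowledge, the lifetime and the decay law of the revivals at large
$g$ have not been determined.

In this Letter we derive both. We first control every level and
eigenstate at once, and then obtain the limiting dynamics. The atom is
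not assumed to be slow, so the resonant case of Ref.~\cite{zcz} is
included.

In units $\hbar=\omega=1$, the Hamiltonian for an atom of frequency
$\omega_{eg}=2\Delta>0$ is
\begin{equation}
H=\Delta\sigma_z+a^\dagger a+g(a^\dagger+a)\sigma_x .
\end{equation}
Let $R=(-1)^{a^\dagger a}$ and $x=(a+a^\dagger)/2$. The parity
$\sigma_zR=p=\pm1$ is conserved. Each parity sector is a copy of the
photon space, on which $\sigma_xa$ acts as $a$ and $\sigma_z$ as
$pR$~\cite{casanova}. With the displaced operator $A=a+g$ of
Ref.~\cite{zcz}, the Hamiltonian in a sector is
\begin{equation}
H_p=N-g^2+p\Delta R,\qquad N=A^\dagger A .
\end{equation}
We denote the Fock states of $A$ by $e_n$ and the ordered levels of
$H_p$ by $E_n^p=n-g^2+\epsilon_n$. With
$R_{mn}=\langle e_m|Re_n\rangle$, which is real, we set
\begin{equation}
r_n=R_{nn},\qquad \Sigma_n=\sum_{m\ne n}\frac{R_{mn}^2}{n-m}.
\end{equation}
Our first result concerns the spectrum.

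\textbf{(I)} \emph{There are absolute constants $g_0,c,C>0$ with the
following property. If $g\ge g_0$ and
$\eta\equiv\Delta g^{-2/3}\ln g\le c$, then for every $n$ we have
$|\epsilon_n|<1/2$, and the perturbation series of $\epsilon_n$ in
$\Delta$ converges, with $k$th term at most $(C\eta)^k$. In particular,
uniformly in $n$,}
\begin{equation}\label{levels}
\epsilon_n=p\Delta r_n+\Delta^2\Sigma_n+O(\eta^3).
\end{equation}
\emph{Moreover, in operator norm and for all real $t$,}
\begin{equation}\label{prop}
\Big\|e^{-iH_pt}-\sum_ne^{-iE_n^pt}|e_n\rangle\langle e_n|\Big\|
\le C\eta .
\end{equation}

This accounts for the loss of the Rabi splitting. The excitation
operator $\sigma_x$ of Ref.~\cite{zcz} acts as the identity from sector
$p$ to sector $-p$, and the proof will show that the $n$th eigenstates
of both sectors lie within $O(\eta)$ of $e_n$. Hence $\sigma_x$ sends
every eigenstate to a single partner, up to a weight $O(\eta^2)$. The
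two partners are not uniformly exponentially close in energy, however.
At fixed $\Delta$, Eqs.~(\ref{entry}) and (\ref{airy}) below show that
$\max_n|E_n^+-E_n^-|$ is of exact order $g^{-2/3}$, attained at
$n=\lceil g^2\rceil$. The exponent in $\eta$ is therefore optimal.

The bound $|\epsilon_n|<1/2$ also gives Braak's counting
rules~\cite{braak} for all $n$: the interval $[n,n+1)$ contains at most
two of the numbers $E_m^p+g^2$ of a given parity, and $[n,n+2)$
contains between one and three. These rules fail in
general~\cite{lanuza,bl}. They were proved in Ref.~\cite{bl} for
$\Delta\le1$ and for $n\ge g^2+\Delta$.

We turn to the dynamics, which is governed by two times,
\begin{equation}
T_1=\frac{2^{3/4}\sqrt\pi\,g^{3/4}}{\Delta},\qquad
T_2=\frac{2^{5/2}g^{3/2}}{\Delta^2}.
\end{equation}
Let $J_j$ be the Bessel functions, and define
\begin{equation}
M_t(u)=\begin{cases}
J_0\big(u^{-1/4}\,t/T_1\big),&u>0,\\[2pt]
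\exp\big(i|u|^{-1/2}\,t/T_2\big),&u<0 .
\end{cases}
\end{equation}

\textbf{(II)} \emph{Fix $\Delta>0$, $K>0$ and any normalized initial
state $\Psi$. Write $t=2\pi k+s$ with integer $k$ and $|s|\le\pi$. As
$g\to\infty$, uniformly for $0\le t\le KT_2$, the inversion
$P(t)=\langle\sigma_z(t)\rangle$ satisfies}
\begin{equation}\label{inv}
P(t)=\langle\Psi|\sigma_zM_t(|x|)\,e^{-4igs\sigma_xx}|\Psi\rangle+o(1).
\end{equation}
\emph{Uniformly over the revival times $t=2\pi k$ in the same range,}
\begin{equation}\label{surv}
\langle\Psi|e^{-i(H+g^2)t}|\Psi\rangle
=\langle\Psi|M_t(\sigma_xx)|\Psi\rangle+o(1).
\end{equation}

Suppose the atom starts in its ground state and the field in a pure
state in which $x$ has probability density $\rho$. For the coherent
state $|\alpha\rangle$ used in Ref.~\cite{zcz},
$\rho=\sqrt{2/\pi}\,e^{-2(x-\mathrm{Re}\,\alpha)^2}$. Up to $o(1)$, the
inversion at all times and the survival probability $F$ at the revival
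times are
\begin{align}
P&=-\int\rho(x)\,J_0\Big(\frac{t}{T_1|x|^{1/4}}\Big)\cos(4gsx)\,dx,
\label{Pg}\\
F&=\frac14\Big|\int\rho(x)\big[M_t(|x|)+M_t(-|x|)\big]dx\Big|^2 .
\end{align}
Three consequences follow.

$\bullet$ The revivals have full height only for $t\ll T_1$. In
ordinary units their number is of order
$\omega T_1/2\pi\approx0.95\,(\omega/\omega_{eg})(g/\omega)^{3/4}$.

$\bullet$ For $t\sim T_1$ the peak heights depend on $g$ and
$\omega_{eg}$ only through $t/T_1$. For large positive $\alpha$ they
approach $-J_0(t/T_1\alpha^{1/4})$, so the revivals change sign as they
fade. For $T_1\ll t\le KT_2$ the inversion vanishes at every instant,
and no delayed or fractional revivals survive in the limit.

$\bullet$ For $T_1\ll t\ll T_2$ the state still returns with
probability $F=1/4$, independently of $\rho$. This plateau decays on
the scale $T_2$. The second decay is caused by $\Sigma_n$, so the
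adiabatic approximation misses it.

We now give the proofs. Throughout, $g$ is large, and $\lesssim$ and
$\asymp$ denote bounds up to constants, which are absolute in the proof
of (I). That proof starts from the estimate
\begin{equation}\label{entry}
|R_{mn}|\lesssim g^{-2/3}\qquad\text{for }|m-n|\le g^2 .
\end{equation}
Bounds of this kind on Laguerre functions are known~\cite{krasikov}. We
derive the form needed here by the Liouville-Green
method~\cite{olver}.

For $m\ge n$ put $d=m-n$, $l=m+n+1$ and
\[
\ell_{mn}(z)=\ell_{nm}(z)=\sqrt{n!/m!}\,z^{d/2}e^{-z/2}L_n^{d}(z).
\]
Since $R$ is $(-1)^N$ followed by a displacement by $2g$, we have
$|R_{mn}|=|\ell_{mn}(X)|$ and $r_n=(-1)^n\ell_{nn}(X)$, where $X=4g^2$.
The function $y=\sqrt z\,\ell_{mn}$ obeys $\int_0^\infty y^2dz/z=1$ and
\[
y''+Qy=0,\qquad Q=\frac{l}{2z}+\frac{1-d^2}{4z^2}-\frac14 .
\]
Let $z\ge X/2$. Because $d\le X/4$ and $d<l$, we have
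$l/4z^2\le-Q'\le l/z^2$. Thus $\mathcal E=y'^2+Qy^2$ is decreasing, and
\begin{equation}\label{energy}
\mathcal E(z)=\int_z^\infty|Q'|\,y^2\le l/z .
\end{equation}
On the half-line where $Q\le0$, the product $yy'$ increases to zero, so
both $|y|$ and $|y'|$ decrease there.

There are three cases. If $Q(3X/4)\le0$, monotonicity and the
normalization give $y(X)^2\le1/\ln(4/3)$. If $l\ge X$, then
$Q(X)\ge l/5X$, and Eq.~(\ref{energy}) gives $y(X)^2\le5$. In the
remaining case $X/3\le l<X$ and $Q(X/2)\asymp1$, while $-Q'\asymp1/X$
and $|Q''|\lesssim X^{-2}$ on $[X/2,X]$. Where $Q>0$ in this interval,
the quantity
\[
I=Q^{1/2}y^2+Q^{-1/2}\big(y'+Q'y/4Q\big)^2
\]
satisfies
\[
|I'|/I\le|Q^{-1/4}(Q^{-1/4})''|\lesssim|Q'|\,Q^{-5/2}/X .
\]
The last expression has a bounded integral over the region
$Q\ge X^{-2/3}$, and $I(X/2)\lesssim1$ by Eq.~(\ref{energy}). So
$I\lesssim1$ and $y^2\lesssim X^{1/3}$ in that region. If the region
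ends before $X$, then $\mathcal E\lesssim X^{-1/3}$ at its end. From
there on $|y'|\lesssim X^{-1/6}$ as long as $Q\ge0$, which is over a
length $O(X^{1/3})$, and afterwards $|y|$ decreases. In all cases
$|y(X)|\lesssim X^{1/6}$, which is Eq.~(\ref{entry}).

To prove (I), fix $n$ and let $D$ be diagonal with entries
$(1+|m-n|)^{-1/2}$. Call $m$ near if $|m-n|\le g^2/2$, and far
otherwise. By Eq.~(\ref{entry}), the near-near block of $DRD$ has
Hilbert-Schmidt norm $O(g^{-2/3}\ln g)$. The other blocks have norm
$O(1/g)$ because $\|R\|=1$. Hence $\|DRD\|\le C_1g^{-2/3}\ln g$.

On the circle $|z-n|=1/2$ we can write $(N-z)^{-1}=DGD$ with
$\|G\|\le4$. The operator $N+vR-z$ is invertible whenever $1+vDRDG$ is,
and so for all complex $v$ with $|v|\le v_0=g^{2/3}/(8C_1\ln g)$. The
circle therefore encloses exactly one eigenvalue, which is analytic in
$v$~\cite{kato}. Cauchy's estimate bounds its $k$th Taylor coefficient
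by $v_0^{-k}/2$, and the first two coefficients are $r_n$ and
$\Sigma_n$. The same argument with $n=0$ excludes real $z\le-1/2$, so
for $v=p\Delta$ these eigenvalues exhaust the spectrum. This proves the
statements about $\epsilon_n$.

Let the columns of the unitary matrix $W$ be the eigenvectors in the
basis $e_m$, with $W_{nn}\ge0$. The matrix $Z=RW$ is also unitary, and
the eigenvalue equation gives
\begin{equation}\label{W}
|W_{mn}|\le2\Delta|Z_{mn}|/|m-n|,\qquad m\ne n .
\end{equation}
Let $Z_*$ be the maximum of $|Z_{mn}|$ over near $m$. Insert
Eq.~(\ref{W}) into $Z_{mn}=\sum_kR_{mk}W_{kn}$, using Eq.~(\ref{entry})
for near $k$ and the Cauchy-Schwarz inequality for far $k$. This yields
\[
Z_*\lesssim g^{-2/3}+\eta Z_*+\Delta/g^2,
\]
so $Z_*\lesssim g^{-2/3}$ if $c$ is small. The near off-diagonal part
of $W$ then has absolute row and column sums $O(\eta)$, and hence norm
$O(\eta)$. The far part has norm $O(\Delta/g)$, because for unit
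vectors $\beta,\gamma$
\begin{multline*}
\Big(\sum_{\rm far}\frac{|\beta_mZ_{mn}\gamma_n|}{|m-n|}\Big)^2\\
\le\sum_{m,n}|Z_{mn}\gamma_n|^2
\sum_{\rm far}\frac{|\beta_m|^2}{(m-n)^2}\lesssim g^{-2}.
\end{multline*}
Normalization gives $1-W_{nn}=O(\eta^2)$. Thus $\|W-1\|\lesssim\eta$,
which implies Eq.~(\ref{prop}) and completes the proof of (I).

For (II), $\Delta$ is fixed, and constants may depend on all fixed
data. The natural variable is
\begin{equation}\label{U}
U=\frac{N+\frac12-g^2}{2g}=x+\frac{a^\dagger a+\frac12}{2g},
\end{equation}
whose eigenvalues $u_n$ have spacing $1/2g$. We need three estimates,
each uniform for $u_n$ in a compact set that avoids zero:
\begin{align}
T_1\Delta\,r_n&=u_n^{-1/4}\cos\phi_n+o(1),&u_n&>0,\label{a}\\
\Sigma_{n+1}-\Sigma_n&=O(g^{-5/3}\ln g),&u_n&>0,\label{b}\\
T_2\,\epsilon_n&=-|u_n|^{-1/2}+o(1),&u_n&<0.\label{c}
\end{align}

The first follows from the uniform Airy asymptotics of the Laguerre
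polynomials~\cite{fw}. With $\nu=4n+2$, $b=X/\nu$ and
$\zeta=[\frac34(\arccos\sqrt b-\sqrt{b-b^2})]^{2/3}$, it states that
\begin{multline}\label{airy}
r_n=\frac{\sqrt2}{\nu^{1/3}}\Big(\frac{\zeta}{b-b^2}\Big)^{1/4}
\Big[\mathrm{Ai}(-\nu^{2/3}\zeta)\\
+o\big((1+\nu^{2/3}\zeta)^{-1/4}\big)\Big]
\end{multline}
as $n\to\infty$, uniformly for $1/2\le b<1$. In our range
$\nu^{2/3}\zeta\asymp g^{1/3}$. The oscillatory form of $\mathrm{Ai}$
then gives Eq.~(\ref{a}) with
\[
\phi_n=(2n+1)\arctan\sqrt{2u_n/g}-2g\sqrt{2gu_n}-\pi/4 .
\]
The derivative of $\phi_n$ in $n$ is $2\arctan\sqrt{2u_n/g}$, so
\begin{equation}\label{dphi}
\phi_{n+1}-\phi_n=\sqrt{8u_n/g}+O(g^{-3/2}).
\end{equation}

For Eq.~(\ref{b}), take $|m-n|\le g^{5/3}$. Then $l<X$ and $Q(X/2)>0$.
By Eq.~(\ref{energy}), $y'^2\le2$ where $Q\ge0$, and $|y'|$ decreases
afterwards. Hence $\ell_{mn}'(X)=O(1/g)$. The Laguerre identity
\[
\sqrt{(m+1)(n+1)}\,\ell_{m+1,n+1}
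=z\ell_{mn}'+\tfrac12(l+1-z)\ell_{mn}
\]
and Eq.~(\ref{entry}) now give $\ell_{m+1,n+1}=-\ell_{mn}+O(1/g)$ at
$z=X$. Therefore $R_{m+1,n+1}^2-R_{mn}^2=O(g^{-5/3})$. We divide by
$n-m$ and sum. The terms with $|m-n|>g^{5/3}$ contribute $O(g^{-5/3})$
because $\sum_mR_{mn}^2=1$, and Eq.~(\ref{b}) follows.

For Eq.~(\ref{c}), consider the tridiagonal matrix
\[
Y=RNR-n=N-n+4g^2-2g(A+A^\dagger).
\]
Its kernel is spanned by $Re_n$. Its reduced inverse $Y^+$ has norm
one, and $\Sigma_n=-\langle e_n|Y^+e_n\rangle$. Let $Y_1$ be the
restriction of $Y$ to $|m-n|\le g^{3/4}$. Let $Y_0$ be the matrix of
the same size with constant diagonal $4g^2$ and off-diagonal
$-2g\sqrt n$. Since $u_n<0$, we have $Y_0\ge4g(g-\sqrt n)\gtrsim g$,
while $\|Y_1-Y_0\|\lesssim g^{3/4}$. Consequently
$(Y_1^{-1})_{nn}=(Y_0^{-1})_{nn}[1+O(g^{-1/4})]$.

A positive tridiagonal matrix $V$ with condition number $\kappa$
satisfies~\cite{dms}
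\[
|(V^{-1})_{mn}|\le2\|V^{-1}\|
\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^{|m-n|}.
\]
Here $\kappa=O(g)$. So $\gamma=Y_1^{-1}e_n$, extended by zero, solves
$Y\gamma=e_n+\varrho$ with $\|\varrho\|$ smaller than any power of
$1/g$. Pairing this equation with $Re_n$ shows that $r_n$ is equally
small. Applying $Y^+$ to it shows that $\Sigma_n+(Y_1^{-1})_{nn}$ is
too. By the same decay, $(Y_0^{-1})_{nn}$ may be replaced by its value
on the infinite chain, $1/(4g\sqrt{g^2-n})$. Since $T_2\eta^3\to0$,
Eq.~(\ref{levels}) gives Eq.~(\ref{c}).

Next we express the initial state in the basis $e_n$. For a smooth,
compactly supported function $f$, define
\[
[f]=(2g)^{-1/2}\sum_nf(u_n)\,e_n .
\]
Then $[f]$ converges in norm to the state with wave function $f(x)$. To
see this, write $f=h\psi_0$, where $\psi_0=(2/\pi)^{1/4}e^{-x^2}$ is
the photon vacuum. Stirling's formula applied to
$\langle e_n|\psi_0\rangle=e^{-g^2/2}g^n/\sqrt{n!}$ gives
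$h(U)\psi_0=[f]+o(1)$. Also $h(U)\to h(x)$ strongly, because by
Eq.~(\ref{U}) $U\to x$ on the Schwartz functions, which form a core for
$x$.

Both sides of Eqs.~(\ref{inv}) and (\ref{surv}) are expectations of
parity-conserving operators of norm at most one. By density it suffices
to treat one sector and a wave function $f=f_++f_-$, with $f_\pm$
smooth and compactly supported in $\pm x>0$. By Eq.~(\ref{prop}), the
evolved state is $e^{ig^2t}\chi+o(1)$, where
\[
\chi=\chi_++\chi_-,\qquad\chi_\pm=e^{-isN-it\epsilon_N}[f_\pm].
\]
We must show that
\begin{align}
\langle\chi|R\chi\rangle&=\!\int\! f^*(-x)f(x)M_t(|x|)e^{-4igsx}dx+o(1),
\label{goal1}\\
\langle[f]|\chi\rangle&=\!\int\!|f|^2M_t\,dx+o(1)\qquad(s=0).
\label{goal2}
\end{align}
Uniformity in $t$ follows if this holds along a subsequence of every
sequence with $g\to\infty$ and $0\le t\le KT_2$. We may thus assume
that $\tau=t/T_1$, $t/T_2$, $gs$ and $\sqrt g\,s$ all have limits,
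finite or infinite. Equation~(\ref{c}) gives at once
\begin{equation}\label{minus}
\chi_-=e^{-isN}[M_tf_-]+o(1).
\end{equation}

We shall decompose $\chi$ into packets $\xi=e^{-isN+ij\phi_N}[h]$. Here
$j$ is an integer, and $h$ is smooth with compact support, which lies
in $u>0$ if $j\ne0$. We claim that any two such packets satisfy
\begin{equation}\label{overlap}
\langle\tilde\xi|R\xi\rangle=\delta_{j0}\delta_{\tilde\jmath0}
\!\int\!\tilde h^*(-x)h(x)e^{-4igsx}dx+o(1).
\end{equation}
Let $S$ be the shift $(S\xi)_n=\xi_{n+1}$. By Eq.~(\ref{dphi}),
$S\xi=e^{i\theta}\xi+O(1/g)$ with $\theta=j\sqrt{8U/g}-s$. Since
$A=\sqrt{N+1}\,S$, we obtain
\begin{equation}\label{axi}
\begin{split}
a\xi&=g(e^{i\theta}-1)\xi+O(1),\\
a^\dagger\xi&=g(e^{-i\theta}-1)\xi+O(1).
\end{split}
\end{equation}
We combine this with the exact identities
\begin{equation}\label{anti}
aR+Ra=0,\qquad UR+RU=R(a^\dagger a+\tfrac12)/g .
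\end{equation}
The first identity shows that
$g(e^{-is}-1)\langle\tilde\xi|R\xi\rangle$ is $O(\sqrt g)$ in general,
and $O(1)$ if $j=\tilde\jmath=0$. With the Riemann-Lebesgue lemma, this
proves Eq.~(\ref{overlap}) if $\sqrt g|s|\to\infty$, or if
$j=\tilde\jmath=0$ and $g|s|\to\infty$. If $j=\tilde\jmath=0$ and $gs$
converges, then $\xi$ equals $[e^{-2igsu}h]$ up to a phase shared by
both packets, and the claim follows from $[f]\to f$.

By symmetry, there remains the case $j\ne0$ with
$\sqrt g\,s\to\sigma$ finite. Put $q(u)=j\sqrt{8u}-\sigma$ and define
$\tilde q$ likewise. Then $a\xi$ and $-a^\dagger\xi$ both equal
$i\sqrt g\,q(U)\xi+O(1)$. For real functions $G_1,G_2$ that are smooth
near the supports of $\tilde h,h$, write
$(G_1,G_2)=\langle G_1(U)\tilde\xi|RG_2(U)\xi\rangle$. The two vectors
here are again packets, so Eq.~(\ref{anti}) gives
\begin{align*}
(\tilde qG_1,G_2)&=-(G_1,qG_2)+o(1),\\
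(u,G_2)+(1,uG_2)&=-(\tilde q,qG_2)+o(1).
\end{align*}
If $\tilde\jmath=0$, the first relation says that
$(1,\mathcal PG_2)\to0$ with $\mathcal P=q-\sigma$. If
$\tilde\jmath\ne0$, we substitute
$u=(\tilde q+\sigma)^2/8\tilde\jmath^2$ in the left argument of the
second relation and $u=(q+\sigma)^2/8j^2$ in the right argument. Moving
$\tilde q$ to the right by the first relation, we again find
$(1,\mathcal PG_2)\to0$, now with
\[
\mathcal P=q^2-\frac{(q+\sigma)^2}{8j^2}
-\frac{(q-\sigma)^2}{8\tilde\jmath^2}.
\]
The coefficient of $q^2$ is at least $3/4$. In either case $\mathcal P$
vanishes for at most two values of $u$. Cutting $h$ off near these
points changes $\xi$ by an arbitrarily small norm for large $g$, and we
may then take $G_2=1/\mathcal P$. This proves Eq.~(\ref{overlap}).

Suppose now that $\tau$ has a finite limit. Then $t\eta^2\to0$ and
$t/T_2\to0$. Equations~(\ref{levels}) and (\ref{a}) and the
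Jacobi-Anger expansion give
\[
\chi_+=\sum_j(-ip)^je^{-isN+ij\phi_N}[J_j(\tau u^{-1/4})f_+]+o(1).
\]
The series converges in norm, uniformly in $g$. By
Eq.~(\ref{overlap}), only $\chi_-$ and the term $j=0$ contribute to
$\langle\chi|R\chi\rangle$, and together they equal
$e^{-isN}[M_tf]+o(1)$. Since $M_t\to1$ for negative arguments,
Eq.~(\ref{goal1}) follows.

For $s=0$ and a packet $\xi$ with $j\ne0$, Eq.~(\ref{axi}) shows that
$\langle[f]|a\xi\rangle=\langle a^\dagger[f]|\xi\rangle=O(1)$. Hence
$\langle[f]|q(U)\xi\rangle\to0$. Here $q$ has no zero for $u>0$, so
replacing $h$ by $h/q$ gives $\langle[f]|\xi\rangle\to0$. Again only
$j=0$ contributes, which proves Eq.~(\ref{goal2}).

Suppose finally that $\tau\to\infty$; note that $\tau\lesssim g^{3/4}$.
We show that $\chi_+$ averages to zero over short blocks of levels. Fix
$L>1$ and $0<\lambda<1$, and put
\[
\mu=\tau/g,\qquad B=\lceil L\mu^{-1/2}\rceil,\qquad
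\bar S=\frac1B\sum_{i=0}^{B-1}S^i .
\]
Then $\mu\to0$, $B=o(\sqrt g)$ and $tB\lesssim Lg^{13/8}$. Over a block
of $B$ consecutive levels, $f_+(u_n)$ and $\phi_n$ change by $o(1)$. So
does $t\Sigma_n$, by Eq.~(\ref{b}), because $13/8<5/3$. Also
$t\eta^3\to0$. Up to a constant and $o(1)$, the phase of $\chi_+$
within a block is therefore $\Phi_n=-sn-pt\Delta r_n$.

The Laguerre recurrence
$(n+1)r_{n+1}+nr_{n-1}=(X-2n-1)r_n$ and Eq.~(\ref{a}) give
\[
\Phi_{n+1}-2\Phi_n+\Phi_{n-1}=8p\mu\,[u_n^{3/4}\cos\phi_n+o(1)].
\]
We use van der Corput's test in its form for second
differences~\cite{gk}: if these keep one sign and have modulus in
$[\mu_1,\mu_2]$ with $\mu_1\le1$, then a sum of $B$ consecutive terms
$e^{i\Phi_n}$ is $O((B\mu_2+1)\mu_1^{-1/2})$. For a block that starts
where $|\cos\phi_n|\ge\lambda$, it applies with
$\mu_1\asymp\lambda\mu$ and $\mu_2\asymp\mu$. By Eq.~(\ref{dphi}), the
other starting points form a fraction $O(\lambda)+o(1)$ of the $O(g)$
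relevant ones. Hence
\[
\limsup_{g\to\infty}\|\bar S\chi_+\|^2\lesssim\lambda+1/(\lambda L^2),
\]
with a constant independent of $\lambda$ and $L$.

Let $\beta$ be any bounded family of vectors with
\begin{equation}\label{slow}
\|(S^\dagger-1)\beta\|^2
=\langle\beta|(2-S-S^\dagger)\beta\rangle=O(1/g).
\end{equation}
Then $\|(\bar S^\dagger-1)\beta\|=O(B/\sqrt g)\to0$, so
$\langle\beta|\chi_+\rangle=\langle\beta|\bar S\chi_+\rangle+o(1)$.
Letting $L\to\infty$ and then $\lambda\to0$, we conclude that
$\langle\beta|\chi_+\rangle\to0$. The vector $\beta=[f]$ satisfies
Eq.~(\ref{slow}). Since now $M_t\to0$ for positive arguments, this and
Eq.~(\ref{minus}) prove Eq.~(\ref{goal2}).

For the inversion, take $\beta=w(U)R\chi_\pm$, where $w$ is real,
smooth, compactly supported and equal to one on the support of $f_+$.
Up to $O(1/g)$ in operator norm, $w(U)$ commutes with $S$, and
\[
w^2(2-S-S^\dagger)=-2w^2x/g=w^2(RUR-U)/g .
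\]
The operator $w^2U$ is bounded uniformly in $g$, and so is the vector
$(RUR)R\chi_\pm=RU\chi_\pm$. Thus Eq.~(\ref{slow}) holds, and
$\langle\chi_\pm|R\chi_+\rangle\to0$. The remaining term
$\langle\chi_-|R\chi_-\rangle$ tends to zero by Eqs.~(\ref{minus}) and
(\ref{overlap}), because $f_-(x)$ and $f_-(-x)$ have disjoint supports.
Both sides of Eq.~(\ref{goal1}) therefore vanish in the limit, and (II)
is proved.

In summary, the strong-coupling revivals of Ref.~\cite{zcz} are the
first stage of a decay with two time scales. A bare initial state
populates levels on both sides of $n=(g/\omega)^2$. Those above have
oscillating first-order shifts and dephase at $T_1\propto g^{3/4}$.
Those below have smooth second-order shifts and dephase at
$T_2\propto g^{3/2}$. The inversion measures the coherence between the
two groups and is lost at $T_1$, while the lower group sustains the
survival probability until $T_2$. These laws are limits for
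$g/\omega\to\infty$ at a fixed initial state. We have not estimated the
rate of convergence in (II), and its accuracy at moderate couplings
such as $g/\omega=2$ remains to be determined.

\end{document}
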